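# Counting crossings in periodic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic graph is built by joining $n$ copies of a fixed tile in a ring. Its crossing number is asymptotic to $cn$, and Dvořák and Mohar showed that $c$ can be approximated to any precision. We prove that $c$ is always rational. In fact, for large $n$ the crossing number is exactly $cn$ plus a periodic function, and this formula can be computed from the tile. We adapt the method by which Dunfield, Garoufalidis, and Rubinstein counted essential surfaces, encoding minimal objects by lattice points in finitely many rational polyhedra. The main new ingredient is that, when the infinite chain of tiles is connected, every optimal drawing has a planarization of bounded treewidth.

## 1. Introduction

The crossing number $\operatorname{cr}(G)$ is the least number of crossings in a drawing of the graph $G$ in the plane; see Section 2 for conventions. Many of the infinite families for which it is known consist of a fixed piece repeated $n$ times, and the answers share a common shape. For example, Richter and Salazar [RS] showed that for $n\ge 10$ the generalized Petersen graph $P(n,3)$ has

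$$
\operatorname{cr}\big(P(n,3)\big)=\frac n3+\begin{cases}0 & n\equiv 0 \pmod 3,\\ 8/3 & n\equiv 1\pmod 3,\\ 4/3 & n\equiv 2\pmod 3.\end{cases}
$$

Such formulas have been established one family at a time. Here we show that every periodic family has one.

### 1.1 Main results

A *tile* of width $k$ is a finite graph $T$ with two lists of vertices $a_1,\dots,a_k$ and $b_1,\dots,b_k$, repetitions allowed. The product $ST$ of two tiles of width $k$ is their disjoint union together with $k$ new edges, called *links*. The $i$th link joins $b_i$ in $S$ to $a_i$ in $T$. The closure $\circ T$ is obtained by adding a link from $b_i$ to $a_i$ for each $i$. We write $T^\infty$ for the two-way infinite product.

**Theorem 1.1.** *Let $T$ be a tile, and let $G_n$ be either*

1. *the graph $\circ(T^n)$, or*
2. *the graph $\circ(XT^n)$, where $X$ is any tile of the same width and $T^\infty$ is connected.*

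*Then there are a rational number $c$ and a periodic function $p$ such that $\operatorname{cr}(G_n)=cn+p(n)$ for all large $n$.*

**Corollary 1.2.** *The limit crossing number $c(T)=\lim \operatorname{cr}(\circ (T^n))/n$ of every tile is rational.*

Theorem 1.1 covers $P(n,m)$ for fixed $m$, circulant graphs with fixed jumps, and the Cartesian products $F\,\square\, C_n$ and $F\,\square\, P_n$ for any fixed graph $F$. It is also effective:

**Theorem 1.3.** *There is an algorithm that, given the tiles in Theorem 1.1, outputs $c$, $p$, and a threshold beyond which the formula holds.*

Both theorems rest on a structural result. The *planarization* of a drawing is the plane graph obtained by turning each crossing into a vertex.

**Theorem 1.4.** *Suppose $T^\infty$ is connected. One can compute from $X$ and $T$ a number $w$ such that, for all $n$, the planarization of every optimal drawing of $\circ(XT^n)$ has treewidth at most $w$.*

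### 1.2 Motivation and earlier work

Pinontoan and Richter [PR] began the general study of $\operatorname{cr}(\circ(T^n))$. They showed that the limit $c(T)$ exists and asked whether it is computable. Dvořák and Mohar [DM] gave an algorithm that approximates it to within any $\epsilon>0$. To our knowledge this is the strongest previous general result. It leaves open whether $c(T)$ is rational and whether it can be determined exactly.

Exact results for all large $n$ have needed substantial work even for single families. An example is the theorem of Glebsky and Salazar [GS] that $\operatorname{cr}(C_m\,\square\, C_n)=(m-2)n$ when $m \ge 3$ and $n\ge m(m+1)$. By Theorem 1.3, checking a proposed formula of this shape for any periodic family is a finite computation. Christian, Richter, and Salazar [CRS] proved a finiteness statement in the same spirit for $K_{m,n}$ with $m$ fixed.

The graphs $G_n$ have bounded pathwidth, but this alone does not give a transfer matrix argument. Crossing number is NP-hard for graphs of bounded pathwidth [HK], and drawings of $G_n$ need not be local. One can draw $C_m\,\square\, P_n$ with concentric cycles and close it up by $m$ edges that each cross almost all of the cycles. This uses only $O(n)$ crossings, so drawings in which distant tiles cross, and single edges are crossed many times, must be taken into account.

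### 1.3 The key ideas behind Theorem 1.1

Dunfield, Garoufalidis, and Rubinstein [DGR] proved that counts of essential surfaces in suitable 3-manifolds are eventually quasi-polynomial. They represent surfaces by least-weight normal surfaces, which are assembled from finitely many types of piece. The numbers of pieces solve linear matching equations, and whether a solution is relevant depends only on the face of the solution cone that carries it. The count then concerns linear images of lattice points in finitely many polyhedra, which Presburger arithmetic controls.

We follow this scheme with optimal drawings in place of least-weight surfaces. The number of tiles and the number of crossings are the two linear functions to be tracked. The obstacle is that no triangulation supplies a finite list of pieces. Theorem 1.4 supplies it.

To prove that theorem, suppose two distant tiles cross at a point $z$. We show that all $k$ strands of the chain can be steered through $z$, at both tiles, for a bounded number of extra crossings. The stretch between the two tiles can then be lifted out and drawn by itself. By optimality, it had boundedly many crossings with the rest of the graph. This is done in Section 3. Section 4 converts the bound into small separators, and Section 5 passes to lattice points.

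## 2. Background and conventions

### 2.1 Drawings

Graphs may have loops and multiple edges. Drawings are in the sphere and in general position, and an edge may cross itself. A drawing of $G$ is *optimal* if it has $\operatorname{cr}(G)$ crossings. The crossing number is computable, additive over components, and unchanged by subdivision.

We use the standard *uncrossing* moves. If an edge crosses itself, delete the closed subarc this creates. If two edges cross twice, exchange their subarcs between the two crossings and round the corners. Each move lowers the number of crossings and adds none to any other edge. So in an optimal drawing no edge crosses itself, and two edges cross at most once.

### 2.2 Treewidth

We need the following standard criterion; see [FG, Section 11.2].

**Lemma 2.1.** *Let $s\ge1$. Suppose that for every set $Z$ of vertices of a graph $H$, one can delete at most $s$ vertices so that no remaining component contains more than $|Z|/2$ vertices of $Z$. Then $H$ has treewidth at most $4s$.*

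### 2.3 Presburger sets

A subset of $\mathbb N^d$ is *Presburger* if it is first-order definable in $(\mathbb N,+)$. By [GSp], from a defining formula one can compute a presentation of the set as a finite union of *linear sets* $b+\mathbb N p_1+\dots+\mathbb N p_r$.

**Lemma 2.2.** *If $f\colon \mathbb N_{\ge1}\to\mathbb N$ has Presburger graph, then $f$ is eventually affine, with rational coefficients, on each residue class modulo some $L$. The modulus, the affine functions, and a threshold are computable from a defining formula.*

*Proof.* Consider a linear set inside the graph of $f$. Each nonzero period $(p,q)$ has $p>0$. For two such periods, $p'(p,q)$ and $p(p',q')$ have the same first coordinate, so $q/p=q'/p'$. Thus $f$ is affine on the projection of the linear set. That projection is either a point or agrees with a residue class beyond a computable threshold. Take $L$ to be a common multiple of the moduli. ∎

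### 2.4 Linked tiles

A tile of width $k\ge1$ is *linked* if it is connected and has edge-disjoint paths $P_1,\dots,P_k$, with $P_i$ running from $a_i$ to $b_i$. A path may be a single vertex. Reductions to such tiles also appear in [PR, DM].

**Lemma 2.3.** *Suppose $T^\infty$ is connected. One can compute $N\ge1$, a linked tile $U$, a tile $U^+$, and for each residue $r$ modulo $N$ a tile $X_r$ and an integer $n_r\equiv r$, such that*
$$\circ(XT^{\,n_r+mN})=\circ(X_rU^m)\qquad\text{for all } m\ge1.$$
*Replacing any one copy of $U$ by $U^+$ gives $\circ(XT^{\,n_r+mN+1})$.*

*Proof.* Let $\tau$ be the shift of $T^\infty$. A *left side* is a vertex set containing all copies of $T$ far enough to the left and missing all those far enough to the right. Choose a left side $L$ with the fewest outgoing edges, and number these edges $1,\dots,k'$. Connectivity gives $k'\ge1$.

For large $N$ we have $L\subset\tau^NL$, and no edge joins $L$ to the complement of $\tau^NL$. Let $U_N$ be the graph induced on $\tau^NL\setminus L$. It is a tile of width $k'$, with lists given by the ends of the numbered edges and of their translates. Note that $U_NU_{N'}=U_{N+N'}$.

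We claim $U_N$ is connected for large $N$. Vertices in the same or adjacent copies of $T$ are at bounded distance in $T^\infty$. So one component of $U_N$ contains everything outside bounded neighborhoods of its two ends. Any other component lies near one end. The edges leaving it therefore all go to $L$, or all go to the complement of $\tau^NL$. Adding it to $L$, or removing it from $\tau^NL$, contradicts the minimality of $k'$.

By Menger's theorem and minimality, $U_N$ has edge-disjoint paths from $a_i$ to $b_{\pi(i)}$ for some permutation $\pi$. After multiplying $N$ by the order of $\pi$, the tile $U=U_N$ is linked. Set $U^+=U_{N+1}$.

Choose $n_r$ so large that a translate of the cut defined by $L$ lies well inside $T^{n_r}$. Cutting $\circ(XT^{n_r})$ along it gives $X_r$, and the two identities follow. Suitable $L$ and $N$ can be found by searching until $U_N$ and $U_{N+1}$ are defined and $U_N$ is linked. ∎

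## 3. Crossings between distant tiles

In Sections 3 and 4, fix a linked tile $T$ of width $k$, a tile $X$ of the same width, and an optimal drawing $D$ of $G_n=\circ(XT^n)$. We write $O(1)$ for a quantity bounded by a constant computable from $X$ and $T$. Drawing the tiles one after another around an annulus shows that $\operatorname{cr}(G_n)=O(n)$. We assume $n\ge4k+2$, since otherwise $D$ has bounded size and our claims are trivial.

Number the copies of $T$ as $T_1,\dots,T_n$. The edges of $T_s$, and the links from $T_s$ to the next tile, have *position* $s$. An edge is *inner* if its position lies in $I=\{k+1,\dots,n-k\}$. The goal of this section is:

**Theorem 3.1.** *Suppose two inner edges with positions $s<t$ cross. Then there are only $O(1)$ crossings between an edge with position in $(s+k,\,t-k)$ and an edge with position outside $[s-k,\,t+k]$.*

### 3.1 Redrawing along walks

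For an edge $e$, let $\ell(e)$ be the number of crossings on $e$. For a set of edges or a subgraph $Y$, let $\ell(Y)$ be the sum over its edges. For a walk $R$, let $\ell(R)$ be the number of crossings it passes, counted with multiplicity. Walks may start, end, or turn back at interior points of edges.

**Lemma 3.2.** *Let $Y$ be a set of $O(1)$ edges, and let $R_1,\dots,R_r$ be $O(1)$ walks in $Y$, each with $O(1)$ steps. One can erase $Y$ and draw an arc joining the ends of each $R_j$ so that the resulting picture has at most*
$$\operatorname{cr}(G_n)-\ell(Y)+\sum_j\ell(R_j)+O(1)$$
*crossings.*

*Proof.* Two edges cross at most once, so only $O(1)$ crossings involve two edges of $Y$. Erasing $Y$ therefore removes at least $\ell(Y)-O(1)$ crossings.

Put small disks around the vertices of $Y$, the crossings within $Y$, and the ends and turning points of the walks. Outside these disks, draw the arcs in disjoint parallel lanes along the erased edges. This creates at most $\sum\ell(R_j)$ crossings. Each of the $O(1)$ disks contains $O(1)$ pieces of arcs and edges, and these can be connected with $O(1)$ crossings. ∎

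For the same reason, any further bounded change inside these disks costs $O(1)$ crossings. We use this when joining a new arc to a link.

For $s\in I$, the *window* $W_s$ is the subgraph $T_{s-k}\cdots T_{s+k}$. An *$i$-route* is a walk in $W_s$ from the vertex $a_i$ of $T_{s-k}$ to the vertex $b_i$ of $T_{s+k}$.

**Lemma 3.3.**

1. *For any fixed tile $S$ of width $k$, some $T_t$ can be replaced by $S$ so that the crossing number rises by at most a constant independent of $n$.*
2. *For each $i$, let $R_i$ be an $i$-route in $W_s$ that repeats no edge. Then $\ell(W_s)\le\sum_i\ell(R_i)+O(1)$.*

The routes in (2) need not be disjoint from one another.

*Proof.* For (1), averaging gives a copy $T_t$ with $\ell(T_t)=O(1)$. As $T_t$ is connected, it contains paths from the ends of its $2k$ links to a common vertex $v$. Use Lemma 3.2 to erase $T_t$ and prolong the links to $v$, and then draw $S$ in a small disk around $v$.

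For (2), at least $n/2$ copies of $T$ lie outside $W_s$, so we may choose such a $T_t$ there. Apply Lemma 3.2 to $W_s\cup T_t$, using both the $R_i$ and the paths above. The arc along $R_i$ joins the $i$th link entering the window to the $i$th link leaving it. This removes $2k+1$ tiles from the chain, and we restore them by replacing $T_t$ with $T^{2k+2}$.

The result is a drawing of $G_n$ with at most $\operatorname{cr}(G_n)-\ell(W_s)+\sum\ell(R_i)+O(1)$ crossings. It has at least $\operatorname{cr}(G_n)$, which proves (2). ∎

### 3.2 Steering all strands through a point

The next lemma holds however many crossings the window has.

**Lemma 3.4.** *Let $z$ be a point of an inner edge with position $s$. There are $i$-routes $R_i$ in $W_s$, for $1\le i\le k$, each with $O(1)$ steps and each passing through $z$, such that $\sum_i\ell(R_i)\le\ell(W_s)+O(1)$.*

*Proof.* The copies of $P_i$ and the $i$th links form an $i$-route $S_i$, which we call the $i$th *strand*. The strands are edge-disjoint. Call the other edges of $W_s$ *spare*. Lemma 3.3(2), applied to the strands, shows that the spare edges carry $O(1)$ crossings in total.

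Write $i\sim j$ if a vertex of $P_i$ is joined in $T$ to a vertex of $P_j$ by a path $Q$ of spare edges, possibly trivial. Since $T$ is connected, so is the graph on $\{1,\dots,k\}$ defined by $\sim$. When $i\sim j$, we can *switch* $i$ and $j$ inside any copy of $T$. One walk follows $P_i$, crosses over along $Q$, and continues on $P_j$. The other follows $P_j$, runs backward along $Q$, and continues on $P_i$. Together they use each edge of $P_i\cup P_j$ once and each edge of $Q$ twice.

Suppose first that $z$ lies on the strand $S_j$. Fix $i$, and choose a chain $i=i_0\sim\dots\sim i_h=j$ with $h<k$. Perform these $h$ switches in order in the first $h$ tiles of $W_s$, and in reverse order in the last $h$ tiles. The two permutations cancel, so we obtain an $m$-route $Q_m$ for every $m$. None of them repeats an edge, and $Q_i$ follows $S_j$ at position $s$, so it passes through $z$.

Together the $Q_m$ use each strand edge once and each spare edge at most twice. Hence
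$$\sum_m\ell(Q_m)\le\ell(W_s)+O(1).$$
Now replace $Q_i$ by $S_i$ and apply Lemma 3.3(2):
$$\ell(W_s)\le\ell(S_i)+\sum_{m\ne i}\ell(Q_m)+O(1).$$
These inequalities give $\ell(Q_i)\le\ell(S_i)+O(1)$. Set $R_i=Q_i$. Doing this separately for each $i$ and summing proves the lemma in this case.

If $z$ lies on a spare edge, then it is joined by spare edges of $T_s$ to a vertex $z'$ of some strand. Take the routes through $z'$, and add to each a detour to $z$ and back. The detours pass $O(1)$ crossings. ∎

*Proof of Theorem 3.1.* We may assume $t-s\ge2k+2$, as otherwise no edge has position in $(s+k,t-k)$. Then $W_s$ and $W_t$ are disjoint. Let $A$ be the set of edges lying between the two windows in $T_1\cdots T_n$, and let $B$ be the set of all other edges outside the windows. It suffices to bound the number $x$ of crossings between $A$ and $B$.

Let $z$ be the given crossing. Lemma 3.4 provides $k$ routes through $z$ in each window. Split all of them at $z$, and apply Lemma 3.2 to $W_s\cup W_t$ and the $4k$ resulting walks. This erases both windows and prolongs each of the $4k$ adjacent links to the point $z$. The new picture has at most $\operatorname{cr}(G_n)+O(1)$ crossings.

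Remove a tiny open disk around $z$. The complementary disk now holds two superimposed pictures, one of $A$ and one of $B$. Each has $2k$ prolonged links ending on the boundary. Their numbers of crossings, counted separately, add up to at most $\operatorname{cr}(G_n)-x+O(1)$.

Place the two pictures in disjoint disks of a new sphere. Outside these disks, draw fresh copies of $W_s$ and $W_t$ and attach the loose ends to them. This takes $O(1)$ crossings and gives a drawing of $G_n$. Thus $\operatorname{cr}(G_n)\le\operatorname{cr}(G_n)-x+O(1)$. ∎

## 4. Optimal drawings have bounded treewidth

We keep the notation of Section 3, and let $H$ be the planarization of $D$.

**Theorem 4.1.** *The treewidth of $H$ is $O(1)$.*

Theorem 1.4 follows from this and Lemma 2.3, since that lemma covers all but finitely many $n$.

### 4.1 Dividing the chain into zones

Choose some positions in $I$ as *marks*. They cut the rest of $I$ into intervals, and we group these intervals into sets called *zones*. An inner edge is *free* if its position differs from every mark by more than $k$. A free edge belongs to the zone containing its position.

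The next argument is a variant of the one giving small separators in convex drawings with few crossings per edge; compare [WT, CKLLW].

**Lemma 4.2.** *For any weight function $\nu\colon I\to\mathbb R_{\ge0}$, one can choose at most $20$ marks and a system of zones so that:*

1. *each zone has weight at most $\nu(I)/4$;*
2. *there are $O(1)$ crossings between free edges of different zones.*

*Proof.* We first obtain the bound $\nu(I)/2$ with four marks and four zones. We may assume $\nu(I)>0$. Call an interval $[s,t]\subset I$ a *chord* if it is a single point, or all of $I$, or if two edges with positions $s$ and $t$ cross. Call an interval *heavy* if its weight exceeds $\nu(I)/2$.

Let $[s,t]$ be a heavy chord that is minimal under inclusion. If $s=t$, mark $s$ and use the single zone $I\setminus\{s\}$. Otherwise, let $u$ be least such that $[s,u]$ is heavy. Among the chords that contain $u$ and are properly contained in $[s,t]$, let $[s',t']$ be maximal. Mark $s,s',t',t$, and take the zones
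$$(s,s'),\qquad(s',t'),\qquad(t',t),\qquad I\setminus[s,t].$$
Each has weight at most $\nu(I)/2$. For the first this follows from the choice of $u$, and for the second from the minimality of $[s,t]$. The last two are disjoint from the heavy interval $[s,u]$.

Theorem 3.1, applied to $[s,t]$, bounds the crossings between free edges of the fourth zone and those of the others. Applied to $[s',t']$, it does the same for the second zone. (If the chord in question is $I$ or a point, that zone is empty.) A crossing between the first and third zones would give a chord contradicting the maximality of $[s',t']$.

Now repeat the construction for the restriction of $\nu$ to each of the four zones. Take all the marks from these five constructions, and the common refinement of their zones. Then (1) holds. Two free edges in different refined zones are free and in different zones for one of the five constructions, which gives (2). ∎

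### 4.2 Edges with many crossings

Only boundedly many edges are not free, but they may contain many vertices of $H$. The following lemma limits how often they pass from one zone to another.

**Lemma 4.3.** *Let $Y$ be a set of edges, and let $H_0$ be the union of the drawn edges not in $Y$. Each edge of $Y$ meets each face of $H_0$ in at most $1+\binom{|Y|}2$ arcs.*

*Proof.* Suppose $y\in Y$ meets a face in $j$ arcs. Shortcut $y$ inside that face from the first arc to the last. This removes at least $j-1$ crossings with edges outside $Y$, though it may create crossings within $Y$. Now apply uncrossing moves to the edges of $Y$ until at most $\binom{|Y|}2$ crossings remain among them. These moves add no crossings to other edges. Since $D$ is optimal, $j-1\le\binom{|Y|}2$. ∎

*Proof of Theorem 4.1.* We verify the hypothesis of Lemma 2.1 for a set $Z$ of vertices of $H$. The inner edges of $G_n$ through a given vertex of $H$ have at most two distinct positions. Let $\nu(s)$ be the number of vertices of $Z$ lying on an edge with position $s$, so that $\nu(I)\le2|Z|$. Choose marks and zones by Lemma 4.2. Then every zone has weight at most $|Z|/2$.

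Let $Y$ be the set of all edges of $G_n$ that are not free, so $|Y|=O(1)$. Call a vertex of $H$ *exceptional* if it is one of the following:

- a vertex of $X$ or an endpoint of an edge of $Y$;
- a crossing of two edges of $Y$;
- a crossing of free edges from different zones.

There are $O(1)$ exceptional vertices. Free edges of different zones share no endpoint. So every other vertex of $H$ lies on free edges from exactly one zone, and we color it by that zone. Each color class contains at most $|Z|/2$ vertices of $Z$.

We claim that only $O(1)$ edges of $H$ join vertices of different colors. Let $H_0$ be the union of the drawn free edges. Call a face of $H_0$ *mixed* if edges of two zones appear on its boundary. An edge of $H$ joining different colors is a segment of an edge of $Y$, and is one of the arcs in which that edge meets a mixed face. By Lemma 4.3, it suffices to bound the number of mixed faces.

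As $T$ is connected, the free edges in a run of consecutive positions form a connected subgraph. So $H_0$ has $O(1)$ components, and hence $O(1)$ faces with disconnected boundary. A mixed face with connected boundary has on that boundary a crossing between different zones. There are $O(1)$ such crossings, and each is incident to at most four faces. This proves the claim.

Delete the exceptional vertices, and one end of each edge joining different colors. We have deleted $O(1)$ vertices, and each remaining component has a single color. Lemma 2.1 now applies. ∎

## 5. Crossing numbers are eventually quasi-linear

The main result of this section is:

**Theorem 5.1.** *If $T$ is linked, then the graph of $n\mapsto\operatorname{cr}(\circ(XT^n))$ is a Presburger set, with a defining formula computable from $X$ and $T$.*

We first deduce the theorems of the introduction from it.

*Proof of Theorems 1.1 and 1.3.* In case (2), put $f(n)=\operatorname{cr}(\circ(XT^n))$. By Lemma 2.3 and Theorem 5.1, the graph of $f$ is effectively Presburger; the finitely many values not covered by Lemma 2.3 are computed directly. By Lemma 2.2, $f$ is eventually affine on each residue class modulo some $L$.

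Lemma 3.3(1), applied to $\circ(X_rU^m)$ with $S=U^+$, gives $f(n+1)\le f(n)+O(1)$. So the slope on each residue class is at most the slope on the preceding one. Going once around the classes shows that all the slopes agree. Hence $f(n)=cn+p(n)$ for large $n$, and all the data are computable.

For case (1), give each link of $Q=\circ T$ the voltage $1$ and each other edge the voltage $0$. Then $G_n$ is the corresponding $\mathbb Z/n$-cover of $Q$: an edge from $u$ to $v$ with voltage $\omega$ lifts to edges from $(u,j)$ to $(v,j+\omega)$. By additivity we may assume $Q$ is connected.

Let $d\ge0$ generate the group of voltages of closed walks. Re-indexing the fibers along a spanning tree makes every voltage a multiple of $d$. If $d=0$, then $G_n$ consists of $n$ copies of $Q$, and we are done.

Otherwise, divide all voltages by $d$. After reversing and subdividing edges, the voltages lie in $\{0,1\}$, so they define a tile $T'$. Its infinite product is connected, and case (2) with $X=T'$ gives $\operatorname{cr}(\circ(T'^{\,m}))=c'm+p'(m)$ for large $m$. Up to subdivision, $G_n$ consists of $g=\gcd(d,n)$ copies of $\circ(T'^{\,n/g})$. Thus for large $n$,
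$$\operatorname{cr}(G_n)=c'n+g\,p'(n/g).$$
The last term is periodic in $n$ and computable. ∎

### 5.1 A finite list of pieces

From now on $T$ is linked and $G_n=\circ(XT^n)$. Orient the edges of $X$ and $T$ arbitrarily, and orient the links forward. A *diagram of type $(n,x)$* is a labeled graph built as follows.

1. Label each edge of $G_n$ by the edge of $X$ or $T$ that it copies, or by its index if it is a link.
2. Subdivide edges using $2x$ new vertices in all. The segments keep their labels and directions.
3. At each original vertex, attach a loop labeled by the vertex of $X$ or $T$ that it copies.
4. Add a perfect matching on the new vertices, labeled $\times$, whose contraction gives a planar graph.

Such a diagram yields a drawing of $G_n$ with at most $x$ crossings, because each contracted matching edge becomes either a crossing or a removable tangency. Conversely, an optimal drawing yields a diagram of type $(n,\operatorname{cr}(G_n))$. Undoing the contraction of a matching at most doubles the bags of a tree decomposition. So by Theorem 4.1, this diagram has treewidth at most a computable constant $w'$.

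Let $\Sigma\subset\mathbb N^2$ be the set of types of diagrams with treewidth at most $w'$. We have shown that
$$\operatorname{cr}(G_n)=\min\{x:(n,x)\in\Sigma\}.\tag{5.1}$$

Being a diagram is expressible in monadic second-order logic. The subdivided edges are the directed paths with a fixed label whose ends carry loops and whose interior vertices do not. Since $T$ is connected, its copies are the components formed by the vertices and edges with labels from $T$. One states that these, and the part labeled by $X$, are correct copies. One then states that the $k$ links leaving each tile enter a single tile at the correct vertices, and that the tiles form one cycle. Finally, the planarity condition says that there is no $K_5$ or $K_{3,3}$ minor whose branch sets are closed under the matching.

We use Courcelle's theorem in the following form [C, CE]. Labeled graphs of treewidth at most $w'$ are exactly the values of the terms over a certain finite set of operations. Each edge of the graph is created by exactly one leaf of the term, and that leaf specifies its label. For any monadic second-order sentence, one can compute a finite tree automaton that accepts exactly the terms whose values satisfy the sentence.

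Fix such an automaton for diagrams, and call its transitions *pieces*. Each piece has a list of input states and one output state. For each accepting state, add a *root piece* with that state as its only input and with no output. An accepting run is then a tree of pieces, with one root piece, in which each output is glued to an input with the same state.

### 5.2 Drawings via lattice points

Record a run by the vector $\vec v$ that counts its pieces of each kind. This vector satisfies the *matching equations*:

- there is exactly one root piece;
- each state occurs equally often as an output and as an input.

Call a set of pieces *admissible* if each of its members starts a chain within the set that ends at a root piece, where the output state of each piece in the chain is an input state of the next.

The next lemma is a known form of Parikh's theorem [E, VSS]. We include a proof.

**Lemma 5.2.** *A nonnegative integer vector comes from an accepting run if and only if it satisfies the matching equations and has admissible support.*

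*Proof.* Necessity is clear. Conversely, take the pieces prescribed by the vector. The matching equations let us glue outputs bijectively to inputs with the same state. This gives a directed graph in which every piece except the root has one outgoing arrow. If there is no cycle, it is an accepting run.

Define the *depth* of a piece to be the length of a shortest chain from it to the root. Choose a gluing with the fewest cycles, and suppose it has at least one. Subject to this, choose the gluing and an arrow $u\to v$ on a cycle so that $u$ has least depth.

Some piece $v'$ of smaller depth than $u$ has an input whose state is the output of $u$. Say this input is fed by the arrow $u'\to v'$. By minimality, $v'$ lies on no cycle. Replace the two arrows by $u\to v'$ and $u'\to v$.

This destroys the cycle through $u$. Since $v$ still leads to $u$, any new cycle uses $u\to v'$. So there is at most one new cycle, and it contains $v'$. We have either reduced the number of cycles or put a piece of smaller depth on a cycle, a contradiction. ∎

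*Proof of Theorem 5.1.* For each admissible set $C$, let $P_C$ be the rational polyhedron defined by the matching equations, with the coordinates in $C$ at least $1$ and all others equal to $0$. By Lemma 5.2, the vectors of accepting runs are exactly the lattice points of the finitely many $P_C$.

In a diagram of type $(n,x)$, the number $n$ counts the loops labeled by a fixed vertex of $T$, and $x$ counts the edges labeled $\times$. Both are therefore counts of certain leaves of the term. So the type is $\pi(\vec v)$ for an integral linear map $\pi$, and
$$\Sigma=\bigcup_C\pi\big(\text{lattice points of }P_C\big).$$
This is an explicit Presburger definition of $\Sigma$. By (5.1), the graph of $n\mapsto\operatorname{cr}(G_n)$ is defined by
$$(n,x)\in\Sigma\quad\text{and}\quad(n,y)\notin\Sigma\ \text{ for all }y<x.\qquad∎$$

### 5.3 Limits of the method

The algorithm of Theorem 1.3 is far from practical, because the automaton is enormous. The proof of Theorem 3.1 uses that the complement of a disk in the sphere is again a disk, so it does not apply to surfaces of higher genus. It also compares only two places on the same chain of tiles, which is why case (2) of Theorem 1.1 assumes that $T^\infty$ is connected. We have not treated graphs with several independent chains attached to a fixed $X$.
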